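\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\def\A{\mathcal{A}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Mn}{\mathsf{M}_n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Largest components of random cubic planar maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Drmota, Noy, Requil\'e and Ru\'e obtained local limit laws of map-Airy type for the largest block,
the largest cubic block and the largest 3-connected component of a uniform rooted cubic planar map.
We give a short proof of all three laws.
The probability that the largest block has $t$ edges, where $t$ is more than half of the total,
is expressed exactly in terms of $t$ independent random variables.
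The other two distributions are given by similar expressions, up to an error controlled by a union bound.
A single Fourier inversion then yields the three laws, with relative error $O(n^{-1/3})$.
The computation also corrects the three scale constants stated in the arXiv version of their paper.
\end{abstract}

\section{Introduction}\label{sec:intro}

A large random planar map typically consists of one highly connected component of linear size,
with many small pieces attached to it.
This was discovered for triangulations by Bender, Richmond and Wormald \cite{BRW95}
and extended to other families by Gao and Wormald \cite{GW99}.
Banderier, Flajolet, Schaeffer and Soria \cite{BFSS01} then showed that the size of this component
fluctuates on the scale $n^{2/3}$ according to a stable law of index $3/2$,
the \textit{map-Airy} distribution.

Cubic maps do not fit directly into the composition schemes of \cite{BFSS01},
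because attaching a piece to an edge of a block subdivides that edge.
They were treated by Drmota, Noy, Requil\'e and Ru\'e \cite{DNRR}.
Their proof starts from the singular expansions of an algebraic system and estimates a contour integral
to get the size of the component containing the root.
For cubic blocks and 3-connected components, this estimate is combined with a Gaussian local law
for the number of vertices of degree two.
Finally, estimates for both tails are used to pass from the root component to the largest one.
For the largest 3-connected component of a cubic planar \textit{graph}, map-Airy laws are due to
Albenque, Fusy and Leh\'ericy \cite{AFL23} and to Stufler \cite{S22cubic}.

There is also a probabilistic approach to such questions.
Addario-Berry \cite{AB19} encoded the blocks of a general map by a conditioned Galton--Watson tree
and obtained convergence in distribution.
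The local form follows from Stufler's theorem on the maximal degree of such trees \cite{S20}.
Stufler \cite{S22Gibbs} also analysed general composition schemes by means of randomly stopped sums.

\medskip

The proof given here is a first moment computation.
We express the expected number of components of a given size through a sum of a \textit{fixed} number
of independent variables, and we only evaluate the law of this sum in its central range.
No tree encoding, big-jump theorem or analytic continuation is needed,
and neither is the joint law of the size and the number of vertices of degree two.
We use no result of \cite{DNRR}.
Apart from textbook facts, the only inputs are the three classical counting formulas \eqref{eq:counts}.

Several of the ideas are borrowed.
Moving the root to reach the largest component comes from \cite{GW99,BFSS01},
and edge replacement is the standard decomposition of cubic graphs and maps \cite{BKLM07,DNRR}.
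Reading the coefficients of a power as probabilities for a sum is Kolchin's representation,
used in \cite{AB19,S22Gibbs} and recently for random sampling in \cite{FP26}.
That a component occupying more than half of the structure is unique is used in \cite{S22cubic},
and Lemma \ref{lem:llt} is a case of Gnedenko's local limit theorem \cite{GK54}, with the usual proof.
Our contribution is the exact formula of Proposition \ref{prop:exact},
whose binomial structure appears in asymptotic form in \cite[Section 5]{DNRR},
and the observation that this formula and a union bound are enough for all three laws.

\subsection{Results on random cubic maps}

A cubic planar map of \textit{size} $n$ has $n+2$ faces, $2n$ vertices and $N=3n$ edges.
Let $\Mn$ be chosen uniformly among the rooted cubic planar maps of size $n$, and let
\begin{equation}\label{eq:airy_def}
	\A(x) = 2e^{-2x^3/3}\left(x\,\Ai(x^2) - \Ai'(x^2)\right)
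\end{equation}
be the map-Airy density of \cite{BFSS01}.
In the three statements below, $n\to\infty$ and the error term is uniform for $q$ in any bounded interval.

\begin{theorem}\label{thm:block}
	The number $X_n$ of edges in the largest block of $\Mn$ satisfies
	\[
		N^{2/3}\,\PP\left(X_n = \lfloor N/\sqrt3 + qN^{2/3}\rfloor\right)
		= c\,\A(cq)\left(1+O(n^{-1/3})\right), \qquad c = \sqrt3/2.
	\]
\end{theorem}

Suppressing the vertices of degree two in a block other than a cycle gives a cubic map,
called a \textit{cubic block}.

\begin{theorem}\label{thm:cubic_block}
	The size $X_n^*$ of the largest cubic block of $\Mn$ satisfies
	\[
		n^{2/3}\,\PP\left(X_n^* = \lfloor n/2 + qn^{2/3}\rfloor\right)
		= c^*\A(c^*q)\left(1+O(n^{-1/3})\right), \qquad c^* = 3^{1/3}.
	\]
	The same holds if $X_n^*$ is instead the size of the cubic block of a block with the most edges.
\end{theorem}

\begin{theorem}\label{thm:3comp}
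	The size $Z_n$ of the largest 3-connected component of $\Mn$ satisfies
	\[
		n^{2/3}\,\PP\left(Z_n = \lfloor n/4 + qn^{2/3}\rfloor\right)
		= c'\A(c'q)\left(1+O(n^{-1/3})\right), \qquad c' = 2\cdot 3^{-1/3}.
	\]
\end{theorem}

Since $\A$ has total mass one, the bounded variables $X_n/N$, $X_n^*/n$ and $Z_n/n$ converge in probability
to $1/\sqrt3$, $1/2$ and $1/4$. Hence $\ex X_n\sim N/\sqrt3$, $\ex X_n^*\sim n/2$ and $\ex Z_n\sim n/4$.

\paragraph{Remark.}
These are Theorems 1.4--1.6 of \cite{DNRR}, with an error term added and with two corrections.
(We refer throughout to the arXiv version, which we have not compared with the journal version.)
First, those theorems are stated for maps with $n+2$ faces but proved for maps with $n$ edges.
The unit affects the scale constants, and the ratio $1/\sqrt3$ refers to edges, so we have made it explicit.
Secondly, the values $c\approx10.92$, $c^*\approx12.61$ and $c'\approx27.16$ printed there
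are not correct in either unit.
In Section \ref{sec:conclusions} we trace this to the sign of one exponent,
and check that once the sign is changed the formulas of \cite{DNRR} agree with ours.

\paragraph{Outline of the paper.}
Section \ref{sec:prelim} contains the decompositions, the one singular expansion that we need,
and the local limit lemma.
The three theorems are proved in Section \ref{sec:components}.
Section \ref{sec:conclusions} compares the constants with those of \cite{DNRR}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic definitions.}
Maps are connected and drawn on the oriented sphere, and they may have loops and multiple edges.
They are rooted at a half-edge (equivalently, a directed edge), whose origin is the \textit{root vertex}.
A cubic map is 2-connected exactly when it has no isthmus. A 3-connected one has size at least two.
The numbers of arbitrary \cite{MNS70,K07}, 2-connected \cite{tutteP} and 3-connected \cite{tutteT}
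rooted cubic maps of size $n$ are, respectively,
\begin{equation}\label{eq:counts}
	c_n = \frac{2^{2n+1}(3n)!!}{(n+2)!\,n!!} = \frac{2\cdot 8^n}{(n+1)(n+2)}\binom{3n/2}{n},
	\qquad b_n = \frac{2^{n+1}(3n)!}{n!\,(2n+2)!},
	\qquad h_n = \frac{2\,(4n-3)!}{n!\,(3n-1)!},
\end{equation}
where $n\ge1$ for $c_n$ and $b_n$, and $n\ge 2$ for $h_n$.
We put $c_0=1$, in agreement with the formula, and $F(z)=\sum_{n\ge0}c_nz^n$.

\subsection{Decompositions of cubic planar maps}\label{ssec:decomp}

\paragraph{Branches and cherries.}
A \textit{branch} is an isthmus together with everything on one side of it.
Let $w$ be the end of the isthmus on that side.
If $w$ carries a loop, we give the branch index $0$.
Otherwise, deleting the isthmus and suppressing $w$ leaves a cubic map.
We root it at the merged edge, directed so that the isthmus was on its left,
and call its size the index of the branch.
This construction is reversible.
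So there are $c_j$ branches of index $j$, each with $2j+1$ vertices and $3j+2$ edges.

To put a \textit{cherry} on a directed edge, we subdivide the edge and attach a branch to the new vertex,
on the left or on the right.
A branch of index $j$ then adds $j+1$ to the size.
Thus cherries, and sequences of cherries along an edge, have generating functions
\[
	L(z) = 2zF(z) \qquad\text{and}\qquad G(z) = \frac1{1-L(z)}.
\]

\paragraph{Edge replacement.}
Let $e$ be a directed edge of a cubic map, and let $R$ be a cubic map whose root is not an isthmus.
Cut $e$ and the root of $R$ at their midpoints, then join the two tails and join the two heads.
The result is a cubic map, and sizes add.
The part coming from $R$ is connected and is attached by exactly two edges. We call it an \textit{insertion}.
Conversely, if two edges separate a cubic map into two connected parts,
then closing up each part undoes a replacement.
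An edge that is left alone is said to carry an insertion of size $0$.

A map rooted at an isthmus is an ordered pair of branches sharing that isthmus,
so these maps are counted by $zF(z)^2$.
Therefore insertions are counted by
\[
	W(z) = F(z)-zF(z)^2 = \frac{1-(1-L(z))^2}{4z}.
\]
A sequence of cherries is a particular insertion, and so
\begin{equation}\label{eq:domination}
	[z^j]\,G(z) \le [z^j]\,W(z) \le c_j.
\end{equation}

\paragraph{Cores.}
Let $M$ be a cubic map.
Since degrees are at most three, its \textit{blocks} are the components with at least one edge
that remain when all isthmuses are deleted.
(Counting isthmuses as blocks too would change nothing below.)
Every vertex of degree two in a block carries a branch.
A block is either a cycle, whose cubic block has size $0$ by convention,
or a subdivision of a 2-connected cubic map $T$, its cubic block.
Thus $T$ is a cubic block of $M$ precisely when $M$ is obtained from $T$
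by putting a sequence of cherries on each edge.
Every other block then lies inside one of these cherries.

A \textit{3-connected component} of $M$ is a 3-connected cubic map $T$, on a set $U$ of vertices of $M$,
from which $M$ is obtained by edge replacements \cite{BKLM07,DNRR}.
The non-empty insertions are the connected components of $M-U$, so $U$ determines both $T$ and the insertions.
Call two vertices of $M$ equivalent if they cannot be separated by deleting at most two edges.
Any two vertices of $U$ are joined by three edge-disjoint paths in $T$, hence in $M$,
while each insertion is cut off by two edges.
So $U$ is an equivalence class, and every other class lies inside one insertion.

We use the word \textit{core} for a cubic block or a 3-connected component.
We have shown the following.
\begin{equation}\label{eq:nested}
	\text{\it Given a core, every other core of the same kind lies inside one of its insertions.}
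\end{equation}
In particular, cores of the same kind have disjoint vertex sets.

\subsection{Asymptotic enumeration}

Throughout the paper we set
\[
	\rho = \frac{\sqrt3}{36}, \qquad p = \frac{\sqrt3}{2}, \qquad
	\kappa = \left(\frac23\right)^{5/2} = \frac{4\sqrt6}{27}.
\]
By Stirling's formula, and up to factors $1+O(1/n)$, the quantities $c_n\rho^n$, $b_n(2/27)^n$
and $h_n(27/256)^n$ equal $\sqrt{6/\pi}\,n^{-5/2}$ multiplied by $1$, $2^{-5/2}$ and $4^{-5/2}$, respectively.
Hence, for $k\le n$,
\begin{equation}\label{eq:ratios}
	r_n(k) := \frac{b_k(2/27)^k}{c_n\rho^n} = \left(\frac{n}{2k}\right)^{5/2}\left(1+O(1/k)\right),
	\qquad
	\frac{h_k(27/256)^k}{c_n\rho^n} = \left(\frac{n}{4k}\right)^{5/2}\left(1+O(1/k)\right).
\end{equation}
Fractional powers always denote principal values.

\begin{lemma}\label{lem:expansion}
	Let $Z=\sqrt{1-z/\rho}$. As $z\to\rho$ in the disc $|z|\le\rho$,
	\begin{equation}\label{eq:L}
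		1-L(z) = p\left(1+\tfrac13Z^2-\kappa Z^3+O(Z^4)\right).
	\end{equation}
	Consequently,
	\begin{equation}\label{eq:GW}
		G(z) = \frac{2}{\sqrt3}\left(1-\tfrac13Z^2+\kappa Z^3+O(Z^4)\right), \qquad
		W(z) = \frac{3\sqrt3}{4}\left(1-Z^2+6\kappa Z^3+O(Z^4)\right).
	\end{equation}
\end{lemma}

\begin{proof}
We first recover the classical rational parametrisation of $F$.
Let $u(z)$ be the power series solving $u=8z(1-u)^{-1/2}$, and let $v=\sqrt{1-u}$, so that $8z=v-v^3$.
Lagrange inversion gives
\[
	[z^{n+1}](1-v) = \frac{8^{n+1}}{2(n+1)}\,[u^n](1-u)^{-n/2-1}
	= \frac{4\cdot 8^n}{n+1}\binom{3n/2}{n} = 2(n+2)c_n.
\]
This says that $(zL)'=1-v$.
Integrating against $dz=(1-3v^2)\,dv/8$ gives $zL=(1-v)^2(1+v)(3v-1)/32$, that is,
\[
	1-L = \frac14\left(3v+\frac1v\right).
\]

The series $1-v$ has non-negative coefficients and converges at $\rho$, because $c_n\rho^n=O(n^{-5/2})$.
So $v$ is continuous on the closed disc.
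By $8z=v-v^3$ it does not vanish on $[0,\rho]$, and therefore $v(\rho)>0$.
As $v^3-v+8\rho=(v-1/\sqrt3)^2(v+2/\sqrt3)$, we get $v(\rho)=1/\sqrt3$.

Write $v=(1+y)/\sqrt3$.
The inequality $|1-v(z)|\le1-v(\rho)$ shows that $\mathrm{Re}\,y\ge0$, and $8z=v-v^3$ becomes
\[
	Z^2=\tfrac32y^2+\tfrac12y^3.
\]
Hence $y=\sqrt{2/3}\,Z+O(Z^2)$, the sign being forced by $\mathrm{Re}\,y\ge0$ and $|\arg Z|\le\pi/4$. Then
\[
	1-L = \frac p2\left(1+y+\frac1{1+y}\right)
	= p\left(1+\tfrac12y^2-\tfrac12y^3+O(y^4)\right)
	= p\left(1+\tfrac13Z^2-\tfrac23y^3+O(y^4)\right),
\]
which is \eqref{eq:L}.
Substituting this and $z=\rho(1-Z^2)$ in the expressions for $G$ and $W$ gives \eqref{eq:GW}.
\end{proof}

\subsection{The map-Airy distribution}

We need the Fourier representation
\begin{equation}\label{eq:fourier}
	\A(x) = \frac1{2\pi}\int_{-\infty}^{\infty}\exp\left(\tfrac13(is)^{3/2}-isx\right)ds.
\end{equation}
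It is well known \cite{BFSS01}, but we verify it because the constants depend on its normalisation.
The substitution $is=(x+y)^2$ turns the right-hand side into
\[
	2e^{-2x^3/3}\,\frac1{2\pi i}\int_{\infty e^{-i\pi/4}}^{\infty e^{i\pi/4}}(x+y)\,e^{y^3/3-x^2y}\,dy.
\]
This equals \eqref{eq:airy_def}, since $\Ai(\zeta)=\frac1{2\pi i}\int e^{y^3/3-\zeta y}\,dy$
along the same contour.

By \eqref{eq:fourier}, $\A$ is bounded and Lipschitz. It is also strictly positive.
Indeed, for $\zeta\ge0$ we have $\Ai'(\zeta)<0$ and
$\Ai'(\zeta)^2-\zeta\Ai(\zeta)^2=\int_\zeta^\infty\Ai^2>0$, so that $-\Ai'(x^2)>|x\,\Ai(x^2)|$.
On bounded intervals, additive errors in $\A$ or in its argument are therefore also relative errors.

\begin{lemma}\label{lem:llt}
	Let $S_t$ be a sum of $t$ independent copies of a non-negative integer random variable
	whose support contains $0$ and has greatest common divisor $1$.
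	Suppose that its probability generating function satisfies
	\[
		f(x) = 1-\mu(1-x)+\gamma(1-x)^{3/2}+O(|1-x|^2) \qquad\text{as } x\to1,\ |x|=1,
	\]
	with $\mu,\gamma>0$. Put $\sigma_t=(3\gamma t)^{2/3}$. Then, uniformly in $j\in\mathbb Z$,
	\[
		\PP(S_t=j) = \frac1{\sigma_t}\,\A\left(\frac{\mu t-j}{\sigma_t}\right)+O(1/t).
	\]
	In particular, $\sup_j\PP(S_t=j)=O(t^{-2/3})$.
\end{lemma}

\begin{proof}
Let $\phi(\theta)=e^{i\mu\theta}f(e^{-i\theta})$ and $\psi(\theta)=\exp(\gamma(i\theta)^{3/2})$.
By hypothesis, $\phi(\theta)-\psi(\theta)=O(\theta^2)$ on $[-\pi,\pi]$.
We have $|\psi(\theta)|=\exp(-\gamma|\theta|^{3/2}/\sqrt2)$,
and the condition on the support gives $|\phi(\theta)|<1$ for $0<|\theta|\le\pi$.
So for some $\delta>0$ both $|\phi|$ and $|\psi|$ are at most $\exp(-\delta|\theta|^{3/2})$ on $[-\pi,\pi]$.
It follows that
\[
	\int_{-\pi}^{\pi}|\phi^t-\psi^t|\,d\theta
	= O\left(t\int_{-\infty}^{\infty}\theta^2e^{-\delta(t-1)|\theta|^{3/2}}\,d\theta\right) = O(1/t).
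\]
The integral of $|\psi|^t$ over $|\theta|>\pi$ is exponentially small. Hence
\[
	\PP(S_t=j) = \frac1{2\pi}\int_{-\pi}^{\pi}\phi(\theta)^te^{-i\theta(\mu t-j)}\,d\theta
	= \frac1{2\pi}\int_{-\infty}^{\infty}\psi(\theta)^te^{-i\theta(\mu t-j)}\,d\theta+O(1/t).
\]
Now set $\theta=s/\sigma_t$ and use \eqref{eq:fourier}.
\end{proof}

\section{Largest components}\label{sec:components}

\subsection{Exact formulas}

\begin{lemma}\label{lem:reroot}
	Fix a kind of core.
	In each cubic map of size $n$, select some cores of that kind and of size $k\ge1$,
	by a rule that does not depend on the root.
	Then the expected number of selected cores in $\Mn$ is
	\[
		\frac nk\;\PP(\text{the root vertex of $\Mn$ lies in a selected core}).
	\]
\end{lemma}

\begin{proof}
The automorphisms of an unrooted map act freely on its half-edges, and its rooted versions are the orbits.
So moving the root of $\Mn$ to a uniform half-edge does not change the law of $\Mn$.
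The new root vertex is uniform among the $2n$ vertices,
and the selected cores are disjoint and have $2k$ vertices each.
\end{proof}

The probability in the lemma is easy to compute.
If the root vertex lies in a core $T$ of size $k$, then $T$ is unique and inherits the root.
Fix once and for all an order and a direction for the edges of each rooted $T$.
By Section \ref{ssec:decomp}, the map then corresponds bijectively to $T$
together with a list of $3k$ insertions of total size $n-k$.
The insertions are sequences of cherries when $T$ is a cubic block,
and they are arbitrary when $T$ is a 3-connected component.

By \eqref{eq:L} we have $L(\rho)=1-p$. So there is a random variable $\eta$ with
\begin{equation}\label{eq:eta}
	\ex\,x^\eta = p+\frac{L(\rho x^3)}{x}.
\end{equation}
It equals $0$ with probability $p$, and $3j+2$ with probability $2c_j\rho^{j+1}$ for $j\ge0$.
One may think of it as the number of edges hanging from a vertex of a block.

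\begin{proposition}\label{prop:exact}
	Let $N/2<t\le N$. Take $t$ independent copies of $\eta$,
	let $S_t$ be their sum, and let $K_t$ be the number of them equal to zero. Then
	\begin{equation}\label{eq:exact}
		\PP(X_n=t) = \frac Nt\sum_{k=1}^{n}r_n(k)\,\PP(S_t=N-t,\ K_t=3k).
	\end{equation}
	Moreover, the events on the right-hand side partition the event $\{S_t=N-t\}$.
\end{proposition}

\begin{proof}
Blocks are edge-disjoint, so a block with $t>N/2$ edges is the unique largest one.
Thus $\PP(X_n=t)$ is the expected number of blocks with $t$ edges.
Such a block is not a cycle, since a cycle of length $t$ and its $t$ branches have at least $3t>N$ edges.
So it has a cubic block of some size $k\ge1$, and $m=t-3k$ vertices of degree two.
There are $\binom{t-1}{m}$ ways to distribute $m$ such vertices among $3k$ edges,
and each of them carries a cherry.
Lemma \ref{lem:reroot} gives
\begin{equation}\label{eq:sum}
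	\PP(X_n=t) = \sum_{\substack{3k+m=t\\ k\ge1,\ m\ge0}}
	\frac nk\,\frac{b_k}{c_n}\binom{t-1}{m}[z^{n-k}]\,L(z)^m.
\end{equation}
We have
\[
	\frac nk\binom{t-1}{m}=\frac Nt\binom tm, \qquad \rho=\frac2{27}\,p^3, \qquad N-t=3(n-k)-m.
\]
So the general term of \eqref{eq:sum} equals
\[
	\frac Nt\,r_n(k)\cdot\binom tm\,p^{t-m}\,[x^{N-t}]\left(\frac{L(\rho x^3)}{x}\right)^{m}
	= \frac Nt\,r_n(k)\,\PP(S_t=N-t,\ K_t=3k),
\]
which proves \eqref{eq:exact}.

Finally, suppose that $S_t=N-t$.
The non-zero values of $\eta$ are congruent to $2$ modulo $3$,
so $2(t-K_t)\equiv-t \pmod 3$, and $K_t$ is a multiple of $3$.
It is at most $t\le 3n$. It is not $0$, since otherwise $S_t\ge2t>N-t$.
\end{proof}

\subsection{Proofs of the main results}

\paragraph{Proof of Theorem \ref{thm:block}.}
Let $t=\lfloor N/\sqrt3+qN^{2/3}\rfloor$.
Since $1/\sqrt3>1/2$, Proposition \ref{prop:exact} applies for large $n$.
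The variable $K_t$ is binomial with mean $pt=3n/2+O(n^{2/3})$, and Hoeffding's inequality \cite{H63} gives
\[
	\PP\left(|K_t-pt|>N^{2/3}\right) \le 2e^{-2N^{4/3}/t} \le 2e^{-2N^{1/3}}.
\]
By \eqref{eq:ratios} we have $r_n(k)=1+O(n^{-1/3})$ when $|3k-pt|\le N^{2/3}$,
and $r_n(k)=O(n^{5/2})$ for all $1\le k\le n$. Therefore
\[
	\PP(X_n=t) = \left(\sqrt3+O(n^{-1/3})\right)\PP(S_t=N-t)+O\left(n^{5/2}e^{-2N^{1/3}}\right).
\]

The support of $\eta$ contains $0$, $2$ and $5$.
Putting $z=\rho x^3$ in \eqref{eq:L}, so that $Z^2=3(1-x)+O(|1-x|^2)$, we obtain from \eqref{eq:eta}
\[
	\ex\,x^\eta = 1-(\sqrt3-1)(1-x)+\tfrac92\kappa\,(1-x)^{3/2}+O(|1-x|^2).
\]
So Lemma \ref{lem:llt} applies with $\mu=\sqrt3-1$ and $3\gamma=2\sqrt6$. Here
\[
	\sigma_t=2N^{2/3}\left(1+O(n^{-1/3})\right), \qquad
	\mu t-(N-t)=\sqrt3\,t-N=\sqrt3\,qN^{2/3}+O(1).
\]
We conclude that
\[
	\PP(X_n=t) = \frac{\sqrt3}{2N^{2/3}}\,\A\left(\frac{\sqrt3}{2}\,q\right)\left(1+O(n^{-1/3})\right),
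\]
as claimed. \qed

\paragraph{Proof of Theorems \ref{thm:cubic_block} and \ref{thm:3comp}.}
We treat the two kinds of cores together, with the following notation.
\[
	\renewcommand{\arraystretch}{1.3}
	\begin{array}{l|ccccccc}
		& Y_n & a_k & H & \rho H(\rho)^3 & \mu & \gamma & \lambda=1+3\mu \\
		\hline
		\text{cubic blocks} & X_n^* & b_k & G & 2/27 & 1/3 & \kappa & 2 \\
		\text{3-connected components} & Z_n & h_k & W & 27/256 & 1 & 6\kappa & 4
	\end{array}
\]
Let $\xi,\xi_1,\xi_2,\dots$ be independent, with probability generating function $H(\rho x)/H(\rho)$,
and let now $S_t=\xi_1+\dots+\xi_t$.
The support of $\xi$ contains $0$ and $1$.
By \eqref{eq:GW}, Lemma \ref{lem:llt} applies with the values of $\mu$ and $\gamma$ in the table.

Let $k=\lfloor n/\lambda+qn^{2/3}\rfloor$.
By Lemma \ref{lem:reroot}, the expected number of cores of size $k$ is
\[
	\frac nk\,\frac{a_k}{c_n}\,[z^{n-k}]\,H(z)^{3k} = \Lambda\,\PP(S_{3k}=n-k),
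	\qquad\text{where}\quad
	\Lambda = \frac nk\,\frac{a_k\left(\rho H(\rho)^3\right)^k}{c_n\rho^n} = \lambda+O(n^{-1/3})
\]
by \eqref{eq:ratios}. This is an upper bound for $\PP(Y_n=k)$.

For a lower bound, call a core of size $k$ \textit{dominant} if all its insertions have size less than $k$.
By \eqref{eq:nested}, a dominant core is strictly larger than every other core of its kind.
So there is at most one, and if there is one then $Y_n=k$.
This holds for both definitions of $X_n^*$:
the block of a dominant cubic block has at least $3k$ edges,
while any other block lies in an insertion of size less than $k$ and so has fewer edges.
Counting dominant cores by Lemma \ref{lem:reroot}, we get
\[
	\Lambda\,\PP\left(S_{3k}=n-k,\ \max_{i\le3k}\xi_i<k\right)
	\le \PP(Y_n=k) \le \Lambda\,\PP(S_{3k}=n-k).
\]
By \eqref{eq:domination} we have $\PP(\xi=j)=O(c_j\rho^j)=O(j^{-5/2})$.
A union bound, independence and Lemma \ref{lem:llt} show that the two sides differ by at most
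\[
	\Lambda\cdot3k\,\PP(\xi\ge k)\,\sup_j\PP(S_{3k-1}=j)
	= O\left(n\cdot n^{-3/2}\cdot n^{-2/3}\right) = O(n^{-7/6}).
\]

It remains to apply Lemma \ref{lem:llt} to the upper bound. We have
\[
	3k\mu-(n-k)=\lambda k-n=\lambda qn^{2/3}+O(1), \qquad
	\sigma_{3k}=(9\gamma n/\lambda)^{2/3}\left(1+O(n^{-1/3})\right).
\]
Hence
\[
	n^{2/3}\,\PP(Y_n=k) = d\,\A(dq)\left(1+O(n^{-1/3})\right),
	\qquad d=\lambda\,(9\gamma/\lambda)^{-2/3}.
\]
For cubic blocks, $9\gamma/\lambda=\sqrt{8/3}$ and $d=3^{1/3}$.
For 3-connected components, $9\gamma/\lambda=\sqrt{24}$ and $d=2\cdot3^{-1/3}$. \qed

\section{Concluding remarks}\label{sec:conclusions}

We finish by reconciling our constants with the computation in \cite{DNRR}, where everything is measured in edges.
In that unit, Theorems \ref{thm:cubic_block} and \ref{thm:3comp} concern $3X_n^*$ and $3Z_n$,
centred at $N/2$ and $N/4$, on the scale $N^{2/3}$.
The scale constants become $c^*/3^{1/3}=1$ and $c'/3^{1/3}=2\cdot3^{-2/3}$.
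The local probabilities also acquire a factor $3$, because only multiples of $3$ occur.

Rescaling \eqref{eq:fourier} gives, for $d_1,d_2>0$,
\[
	\frac1{2\pi i}\int_{-i\infty}^{i\infty}\exp\left(d_2s^{3/2}-d_1ys\right)ds
	= (3d_2)^{-2/3}\A\left(d_1(3d_2)^{-2/3}y\right).
\]
In \cite[Section 2.3]{DNRR} this identity is stated with exponent $+2/3$ in both places,
and that exponent is carried into the constants.
With the exponent $-2/3$, and in the notation of \cite[Section 5]{DNRR}, the constant for blocks is
\[
	\frac1{\alpha_0}\left(\frac{3(1-\alpha_0)L_3}{L_2}\right)^{-2/3}
	= \sqrt3\,(2\sqrt2)^{-2/3} = \frac{\sqrt3}{2}.
\]
The constant for cubic blocks is this number divided by $1-\beta_0=\sqrt3/2$, which is $1$.
For 3-connected components, with the corresponding values of $\alpha_0$ and $\beta_0$, one finds
\[
	\frac1{\alpha_0(1-\beta_0)}\left(\frac{3(1-\alpha_0)D_3}{D_2}\right)^{-2/3}
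	= 4\,(6\sqrt2)^{-2/3} = 2\cdot3^{-2/3}.
\]
All three values agree with those obtained here.

\end{document}
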